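\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\HH}{\mathcal H}
\newcommand{\XX}{\mathcal X}
\newcommand{\TT}{\mathcal T}
\newcommand{\EE}{\mathcal E}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\title{One-cell snaking and lattice trapping in a nonlinear square lattice\\
from a single polynomial trial curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We give a shorter proof of Qian's theorem on the antiplane crack in the square
lattice with potential $\phi(a)=(1-e^{-3a^2})/6$, with the same numerical
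enclosures. The equilibrium branch is periodic under translation by one cell
and has exactly two quadratic folds per period, at loads
$0.45897<K_-<0.45923$ and $0.46219<K_+<0.46242$. The proof compares the branch
with one polynomial curve, built from four translates of one approximate
equilibrium. A discrete $J$-integral identity determines the load up to an
error quadratic in the residual, and coercivity reduces to four $2\times2$
matrices. The proof still contains a finite calculation. Its input is about
250 integers, all printed in Appendix~\ref{app:data}.
\end{abstract}
\tableofcontents

\section{Statement and interpretation}

A crack in a crystal can stay stable over a whole interval of loads. This is
the lattice trapping of Thomson, Hsieh and Rana \cite{thomson}. Buze, Hudson
and Ortner gave a variational formulation for the antiplane square lattice
\cite{bho19}. They then observed a snaking curve of equilibria numerically and
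assumed its existence in their error analysis \cite{bho20}; see also
\cite{bk}. Qian \cite{qian} proved that the curve exists. That proof validates
thirty-one continuation cells and eleven fold patches and rests on an archive
of 606 files. We know of no other proof.

Let $\Lambda=(\mathbb Z+\frac12)^2$, with nearest-neighbor bonds, and put
\[
 \tau(a)=\phi'(a)=ae^{-3a^2},\qquad h=\sqrt r\sin(\theta/2),\qquad
 (\TT u)(x)=u(x-e_1).
\]
A displacement is \emph{odd} if it changes sign under $x_2\mapsto-x_2$. Its
\emph{opening} is then $u(\frac12,\frac12)$. Section~\ref{sec:space} recalls
the energy space $\HH$ and the force $F(v,K)$ of the displacement $Kh+v$.

\begin{theorem}[Qian]\label{thm:main}
There exist $T>0$ and a smooth regular curve
$(v,K):\mathbb R\to\HH\times(0,\infty)$ such that $u=Kh+v$ is an odd
equilibrium of the infinite lattice and
\[
 K(s+T)=K(s),\qquad u(s+T)=\TT u(s).
\]
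The curve is locally unique in $\HH\times(0,\infty)$ and has the following
properties.
\begin{enumerate}
\item The period $[0,T)$ contains exactly two folds. The Hessian on $\HH$ is
coercive before the first and after the second. Between them it has exactly
one negative direction.
\item At a fold the Hessian is self-adjoint and Fredholm of index zero. Its
kernel is spanned by one vector $y$, it is coercive on $y^\perp$, and
$F_K[y]\ne0$, $F_{vv}[y,y][y]\ne0$.
\item The load has a local maximum $K_+$ at the first fold and a local minimum
$K_-$ at the second, with
\[
 0.45897<K_-<0.45923,\qquad 0.46219<K_+<0.46242.
\]
In particular $K_+-K_->37/12500$.
\item The opening is $1/4$ at $s=0$. It lies in $(0.29,0.32)$ at the first
fold, in $(0.40,0.44)$ at the second, and in $[0.4720462,0.4767331]$ at $s=T$.
\end{enumerate}
\end{theorem}

Three observations shorten the proof. First, translation carries the branch
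into itself, so interpolating between translates of one field approximates an
entire period. Only a small correction near the tip is needed, and the
derivative of the resulting curve supplies the tangent field. Second, testing
the force against a central difference turns every row of bonds into a
trapezoid sum. This lattice form of Rice's $J$-integral \cite{rice} gives the
load as a rapidly convergent local sum, so no load walls and no maximum
principle are needed. Third, we constrain a weighted mean of three seam values
instead of the opening. The bottom row of sites then suffices for coercivity.

Several ideas are taken from \cite{qian}: the functional setting, the cubic
far-field corrector, the use of stream functions and of a Neumann patch, the
crossing argument that counts folds, and the reparametrization at the join. No
statement proved there is used. Bounding an error by an equilibrated stress
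goes back to Prager and Synge \cite{ps}, and higher far-field terms for this
crack are studied in \cite{bb}.

Sections~\ref{sec:space}--\ref{sec:closure} deduce the theorem from one list
of estimates, Proposition~\ref{prop:est}. Section~\ref{sec:tails} bounds the
infinite tails in that list, and Section~\ref{sec:finite} treats the remaining
finite sums. Those sums were evaluated by hand in rounded decimal arithmetic.
They have not been rechecked by machine or in interval arithmetic.
Lemma~\ref{lem:finite} states them as inequalities for explicit elementary
functions, which can be checked from this paper alone.

\section{The energy space and the rescaled force}\label{sec:space}

Identify the plane with $\mathbb C$. A bond $b$ has a midpoint $m$ and a
direction $\nu\in\{1,\mathrm i\}$. For $u$ on $\Lambda$ and $\psi$ on
$\mathbb Z^2$ write
\[
 D_bu=u(m+\nu/2)-u(m-\nu/2),\qquad
 D_b^*\psi=\psi(m-\mathrm i\nu/2)-\psi(m+\mathrm i\nu/2).
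\]
The field $D^*\psi$ is divergence free: $\sum_bD_b^*\psi\,D_be=0$ whenever $e$
has finite support. The \emph{seam} consists of the bonds crossing the
horizontal axis, and the \emph{slit} is its part with $x_1<0$.

The space $\HH$ is the completion of the finitely supported functions, modulo
constants, for $\norm e^2=\sum(D_be)^2$, where the sum omits the slit. A path
around the tip bounds the $n$th slit difference by $C\sqrt n\norm e$. By
density that difference is $o(\sqrt n)$ for each $e\in\HH$. It follows that
$\TT$ is an automorphism of $\HH$. A cutoff shows that $\HH$ contains every
function of size $O(r^{-1/2}\log r)$ whose differences off the slit are
$O(r^{-3/2}\log r)$. In particular $\TT h-h\in\HH$.

The force $F(v,K)$ is the continuous extension to $\HH$ of the functional
$e\mapsto\sum_b\tau(D_b(Kh+v))D_be$ on finitely supported functions. This sum
includes the slit. Equilibrium means $F=0$, and the Hessian is $F_v$.

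We move the load into the potential. Set
\[
 K_*=0.46035,\qquad K=\lambda K_*,\qquad u=\lambda w,\qquad
 \tau_\lambda(a)=ae^{-3\lambda^2a^2},
\]
so that $w$ ranges over the fixed affine space $K_*h+\HH$. Define
\begin{equation}\label{eq:Phi}
 \Phi(w,\lambda)[e]=\tfrac12\sum_b\bigl(\tau_\lambda(D_bw)-D_b^*\psi\bigr)D_be.
\end{equation}
Here $\psi$ is any function that vanishes far along the negative axis and
makes $K_*Dh-D^*\psi$ square summable off the slit. The choice
$\psi=K_*\Re\sqrt x$ is admissible, since the difference is then $O(r^{-5/2})$.

\begin{lemma}[Smoothness]\label{lem:smooth}
The map $\Phi:(K_*h+\HH)\times(0,\infty)\to\HH^*$ is smooth and independent of
$\psi$, and $F=2\lambda\Phi$. Translation preserves equilibria and acts on
their Hessians by congruence.
\end{lemma}
\begin{proof}
Off the slit $Dh\in\ell^6$. The function $\tau_\lambda(a)-a$ and its
$\lambda$-derivatives are $O(|a|^3)$, and all derivatives involving $a$ are
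bounded. Hence $(w,\lambda)\mapsto\tau_\lambda(Dw)-D^*\psi$ is smooth with
values in $\ell^2$. On the slit the $n$th difference of $w$ exceeds $c\sqrt n$
for large $n$, locally uniformly in $w$. The Gaussian therefore makes every
differentiated series converge. The other assertions hold on finitely
supported test functions and extend by density.
\end{proof}

At an odd $w$ the force annihilates even functions and the Hessian preserves
parity. Until Section~\ref{sec:completion} all displacements are odd. For bond
fields we write $\ip p{p'}$ for the sum of $p_bp'_b$ over the upper half-plane
plus half the sum over the seam, and $\norm p^2=\ip pp$. We abbreviate
$e_i=e(i+\frac12,\frac12)$, so the $i$th seam difference is $2e_i$.

\section{The trial curve and a trapezoid identity}\label{sec:trial}

With $k=K_*/2$ and $z=x-2/3$, let
\begin{equation}\label{eq:far}
 f=2kz^{1/2}+\Bigl(0.03-\frac98k^3\log|z|^2\Bigr)z^{-1/2}
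 -\frac38k^3\bar zz^{-3/2}-0.028z^{-3/2}-\frac k{32}\bar zz^{-5/2}.
\end{equation}
Define $w_*$ and $\psi_*$ by Tables~\ref{tab:w} and~\ref{tab:psi} at the
vertices listed there, and by $w_*=\Im f$, $\psi_*=\Re f$ elsewhere in the
upper half-plane. Extend $w_*$ oddly and $\psi_*$ evenly. Put
\[
 L(t)=\frac{1-t}2+\frac{1+t}2\TT-(1-t^2)\TT^{-1}(\TT-1)^2
 \Bigl[\frac{6-t+t^2}{112}(\TT+1)+\frac t{48}(\TT-1)\Bigr].
\]
This is a slight modification of cubic interpolation between four translates.
The trial curve is
\begin{equation}\label{eq:trial}
\begin{gathered}
 \bar w(t)=L(t)w_*+(1-t^2)\,\omega(t),\qquad
 \bar\psi(t)=L(t)\psi_*+(1-t^2)\,\omega^*(t),\\
 \bar\lambda(t)=1+10^{-5}(1-t^2)(131-1062t-120t^2+551t^3),
\end{gathered}
\end{equation}
where $\omega,\omega^*$ are the finitely supported cubics of
Table~\ref{tab:corr}. Thus $\bar w(t)\in K_*h+\HH$ and
$\bar w(1)=\TT\bar w(-1)$. We use the parameter sets
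\begin{gather*}
 I=[-1.01,1.02],\qquad I_0=[-1.01,-0.99],\qquad
 W_+=[-0.57,-0.33],\qquad W_-=[0.39,0.70],\\
 W=W_+\cup W_-,\qquad U=[-0.33,0.39],\qquad V=[-1.01,-0.57]\cup[0.70,1.02].
\end{gather*}
A dot denotes $d/dt$. Write $a=D\bar w$ and $q=\dot{\bar w}\in\HH$. The force
residual, the tangent residual and the reduced force of the trial curve are
\[
 \rho=\tau_{\bar\lambda}(a)-D^*\bar\psi,\qquad
 \rho^1=\tau_{\bar\lambda}'(a)\dot a-D^*\dot{\bar\psi},\qquad
 \bar R=\ip\rho{\dot a}.
\]
Since stream functions contribute nothing, $\Phi[e]=\ip\rho{De}$ and
$\Phi_w[q,e]=\ip{\rho^1}{De}$ at $(\bar w,\bar\lambda)$.

Cauchy--Schwarz is too crude for the tail of $\bar R$, so we rewrite this sum.
If $a$ and $a'$ are the strains on $b$ and on its right-hand neighbor in the
same row, let
\[
 \EE_b=\frac{\tau_{\bar\lambda}(a)+\tau_{\bar\lambda}(a')}2(a-a')
 -\int_{a'}^a\tau_{\bar\lambda}
\]
be the error of the trapezoid rule. From $|\tau''(a)|\le18|a|$ we get
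\begin{equation}\label{eq:traperr}
 |\EE_b|\le\tfrac32\bar\lambda^2\max(|a|,|a'|)\,|a-a'|^3,
\end{equation}
which is $O(r^{-5})$ off the slit.

\begin{lemma}[Trapezoid identity]\label{lem:J}
With $\zeta=q-\frac14(\TT-\TT^{-1})\bar w$,
\begin{equation}\label{eq:J}
 \bar R=\frac1{24\bar\lambda^2}-\frac{\pi K_*^2}{16}
 +\frac12\ip\EE1+\ip\rho{D\zeta}.
\end{equation}
\end{lemma}
\begin{proof}
Let $p=\frac12(\TT-\TT^{-1})\bar w$, and sum $\rho\,Dp$ over the bonds whose
midpoints satisfy $|x_2|\le Y$, with $Y$ an integer. In one row,
\[
 \sum_i\tau_{\bar\lambda}(a_i)\frac{a_{i-1}-a_{i+1}}2
 =\sum_i\frac{\tau_{\bar\lambda}(a_i)+\tau_{\bar\lambda}(a_{i+1})}2(a_i-a_{i+1})
 =\sum_i\EE_i+\int_{a_{+\infty}}^{a_{-\infty}}\tau_{\bar\lambda}.
\]
The integral is $1/(6\bar\lambda^2)$ on the seam and zero in every other row.
Summation by parts reduces $\sum D^*\bar\psi\,Dp$ to the rows $x_2=\pm Y$. As
$Y\to\infty$ this boundary sum tends to
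\[
 -2K_*^2\int_{\mathbb R}\partial_1h\,\partial_2h\,dx_1
 =\frac{K_*^2}4\int_{\mathbb R}\frac{Y\,dx_1}{x_1^2+Y^2}=\frac{\pi K_*^2}4.
\]
Hence $2\ip\rho{Dp}=2\ip\EE1+1/(6\bar\lambda^2)-\pi K_*^2/4$. Now use
$q=p/2+\zeta$.
\end{proof}

\section{The constrained Hessian}\label{sec:hessian}

Let $\ell(e)=e_{-1}+2e_0+e_1$, and let $\XX$ be the kernel of $\ell$ in the
odd part of $\HH$. The trial curve satisfies $\ell(q)>0.3$ on $I$. For
$e\in\XX$ put $d_j=e_{j-2}-e_{j-1}$, $j=0,1,2$. Then
\begin{equation}\label{eq:ed}
 e_{-1}=\frac{3d_1+d_2}4,\qquad e_0=\frac{d_2-d_1}4,\qquad
 e_1=-\frac{d_1+3d_2}4.
\end{equation}
The \emph{ladder} consists of the three vertical bonds above the sites
$-1,0,1$ of the bottom row and the two bonds joining their upper ends. A bond
is \emph{outer} unless it is a ladder bond, one of the bonds $d_j$, or a seam
bond with $i\le3$. Define $N(e)^2=|e|_c^2+|e|_o^2$, where
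\begin{align*}
 |e|_c^2&=0.3d_0^2+\alpha_1d_1^2+\alpha_2d_2^2
   +0.72\Bigl(e_2^2+e_3^2+\sum_{\rm ladder}(De)^2\Bigr),\\
 |e|_o^2&=0.72\norm{De}_{\rm outer}^2.
\end{align*}
Here $(\alpha_1,\alpha_2)=(0.1,0.6)$ for $t\le0$ and $(0.2,0.15)$ for $t>0$.
The norm $N$ is equivalent to that of $\HH$ on $\XX$.

Minimizing over the three upper sites shows that the ladder sum is at least
$\frac38(d_1^2+d_2^2)+\frac14d_1d_2$. Therefore
\begin{equation}\label{eq:core}
 |e|_c^2\ge0.3d_0^2+0.72(e_2^2+e_3^2)+0.18d_1d_2+
 \begin{cases}0.37d_1^2+0.87d_2^2,&t\le0,\\ 0.47d_1^2+0.42d_2^2,&t>0.\end{cases}
\end{equation}
By Cauchy--Schwarz,
\begin{equation}\label{eq:trace}
\begin{gathered}
 |d_j|\le1.83|e|_c,\qquad |e_0|\le0.6|e|_c,\qquad
 |e_{\pm1}|\le1.24|e|_c,\qquad |e_{-2}|\le2.21|e|_c,\\
 |e_{-n}|\le\sqrt{4.9+1.4(n-2)}\,N(e)\quad(n\ge2).
\end{gathered}
\end{equation}
All other differences off the seam, and all $e_i$ with $i\ge2$, are at most
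$1.18N(e)$ in absolute value. For $t\le0$ the constant $0.6$ improves to $0.54$.

The \emph{tube} at $t$ is the set of states $(\bar w(t)+e,\lambda)$ with
$e\in\XX$ and
\[
 |\lambda-\bar\lambda(t)|\le0.0006,\qquad
 |De|\le0.006\ \text{off the seam},\qquad |e_i|\le0.005\sqrt{\max(1,-i)}.
\]
It is convex. By \eqref{eq:trace} it contains the \emph{ball} defined by
$|\lambda-\bar\lambda(t)|\le0.0006$ and $N(e)\le0.003$.

\begin{lemma}[Coercivity]\label{lem:coer}
For $t\in I$ and every state in the tube, $A=\Phi_w$ satisfies
$A[e,e]\ge N(e)^2$ on $\XX$. Every bond off the seam has stiffness at least
$0.55$.
\end{lemma}
\begin{proof}
The stiffness $\tau'(a)=(1-6a^2)e^{-3a^2}$ decreases on $[0,2^{-1/2}]$ and
increases afterwards. Lower bounds therefore follow from the ranges of the
strains \eqref{eq:trial}, enlarged by the tube.

Ladder and outer bonds have physical strain below $0.182$, hence stiffness
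above $0.72$. The bottom-row bonds to the left of site $-2$ have stiffness
above $0.79$. Let $c_j$ be the stiffness of the bond $d_j$. Let $\kappa_i$ be
twice the stiffness of seam bond $i$, so that this bond contributes
$\kappa_ie_i^2$. Then
\[
 c_0\ge0.67,\qquad \kappa_2,\kappa_3\ge0.72,\qquad
 \kappa_{-2-n}\ge-0.012\cdot8^{1-n}\quad(n\ge1).
\]
The other coefficients are bounded below as follows.
\[
\begin{array}{c|cc|cccc|ccc}
 t&c_1&c_2&\kappa_{-2}&\kappa_{-1}&\kappa_0&\kappa_1&P_{11}&P_{12}&P_{22}\\\hline
 {[-1.01,-0.8]}&.56&.85&-.102&-.62&-.66&.67&.111&.035&1.135\\
 {[-0.8,0]}&.55&.73&-.080&-.53&-.90&.17&.131&-.073&.727\\
 {[0,0.4]}&.58&.66&-.035&-.27&-.90&-.11&.330&-.054&.521\\
 {[0.4,1.02]}&.61&.57&-.025&-.19&-.85&-.54&.388&-.186&.198
\end{array}
\]
Let $\Sigma$ be the sum of $(De)^2$ over the bottom row to the left of site
$-2$. Since $e_{-2-n}^2\le1.3e_{-2}^2+4.4n\Sigma$, the seam bonds with
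$i\le-3$ cost at most $0.018e_{-2}^2+0.07\Sigma$. The surplus $0.79-0.72$ pays
for the second term. With $m=0.018-\kappa_{-2}$,
\[
 0.37d_0^2-m(e_{-1}+d_0)^2\ge-\frac{0.37m}{0.37-m}\,e_{-1}^2.
\]
Add this coefficient to $\kappa_{-1}$ and substitute \eqref{eq:ed}. The terms
in $d_1,d_2,e_{-1},e_0,e_1$ become $P_{11}d_1^2+P_{12}d_1d_2+P_{22}d_2^2$,
with the values in the table. In each row $P_{11}>\alpha_1$ and
$4(P_{11}-\alpha_1)(P_{22}-\alpha_2)>P_{12}^2$.
\end{proof}

Say that a functional on $\XX$ has \emph{size} $(\alpha,\beta)$ if it is
bounded by $\alpha|e|_c+\beta|e|_o$. The size of a bond field $p$ is that of
$e\mapsto\ip p{De}$.

\begin{lemma}[Two-zone estimate]\label{lem:zone}
If $N(e)^2\le\alpha|e|_c+\beta|e|_o$, then
\[
 N(e)\le\sqrt{\alpha^2+\beta^2},\qquad
 |e|_c\le\tfrac12\bigl(\alpha+\sqrt{\alpha^2+\beta^2}\bigr).
\]
\end{lemma}
\begin{proof}
The point $(|e|_c,|e|_o)$ lies in the disc whose diameter joins the origin to
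$(\alpha,\beta)$.
\end{proof}

A residual supported on outer bonds thus costs only half its norm near the tip.

\section{Estimates along the trial curve}\label{sec:est}

Write $g=\partial_\lambda\tau_\lambda$, and let $\eta(t)$ be the norm of
$\rho^1$ as a functional on $(\XX,N)$.

\begin{proposition}\label{prop:est}
The following bounds hold.
\begin{enumerate}
\item[(a)] The residuals satisfy
\[
\begin{array}{c|ccc}
 &t\in I&t\in W&t\in I_0\\\hline
 10^4\times\text{size of }\rho&(4,22)&(3,22)&(1,17.5)\\
 10^4\times\text{size of }\rho^1&(85,38)&(20,22)&(85,38)\\
 10^6|\bar R|\le&14&7&9
\end{array}
\]
\item[(b)] $\ip{\rho^1}{\dot a}\le-0.00022$ on $U$, and
$\ip{\rho^1}{\dot a}\ge0.00022+(\eta+0.0031)^2$ on $V$.
\item[(c)] Evaluate $g$, $g'$ and $\tau_\lambda''$ at any state in the ball.
The fields $g$, $g'\dot a$ and $\tau_\lambda''\dot a^2$ have sizes
\[
 (0.6,0.13),\qquad(0.5,0.06),\qquad(0.105,0.008).
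\]
For $e\in\XX$ the field $\tau_\lambda''\dot a\,De$ has size
$(1.65|e|_c+0.04N(e),\,0.2N(e))$. Moreover
\[
 |\ip{g'}{\dot a^2}|\le0.03,\qquad
 |\ip{\tau_\lambda''}{(De)^3}|\le200N(e)^3.
\]
\item[(d)] At the same states, $\ip g{\dot a}\le-0.072$ on $I$ and
$\ip g{\dot a}\le-0.076$ on $W$. Also
$\pm\ip{\tau_\lambda''}{\dot a^3}\le-0.002$ on $W_\pm$.
\end{enumerate}
\end{proposition}

\section{Scalar reduction, stability, and the two folds}\label{sec:folds}

\begin{lemma}[Constrained states]\label{lem:exist}
For $t\in I$ and $|\lambda-\bar\lambda(t)|\le0.0006$, the tube contains exactly
one state $w=\bar w(t)+e$ with $\Phi(w,\lambda)|_\XX=0$. It is smooth in
$(t,\lambda)$ and satisfies $N(e)\le0.00241$ and $|e|_c\le0.00159$.
\end{lemma}
\begin{proof}
By (a) and (c), the size of $\Phi(\bar w,\lambda)$ is at most
\begin{equation}\label{eq:rhosize}
 (\text{size of }\rho)+|\lambda-\bar\lambda|\,(0.6,0.13)\le(0.00076,0.00228).
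\end{equation}
The energy $\int_0^1\Phi(\bar w+se,\lambda)[e]\,ds$ is uniformly convex on the
tube, by Lemma~\ref{lem:coer}. Its radial derivative is positive on the sphere
$N(e)=0.003$. It therefore has a critical point inside that sphere, and no
other in the tube. Testing with $e$ gives
$N(e)^2\le-\Phi(\bar w,\lambda)[e]$, so Lemma~\ref{lem:zone} applies.
Smoothness follows from the implicit function theorem.
\end{proof}

At this state put $R(t,\lambda)=\Phi[q]$. Since $\ell(q)\ne0$, the state is an
equilibrium exactly when $R=0$. Let $y\in q+\XX$ be determined by
$A[y,\XX]=0$, and set
\[
 S=A[y,y],\qquad \Gamma=\ip{\tau_\lambda''(Dw)}{(Dy)^3}.
\]
Integrate (c) along the segment from the trial state. This shows that
$A[q,\cdot]$ has size at most
\begin{equation}\label{eq:tansize}
 (\text{size of }\rho^1)+\bigl(1.65|e|_c+0.04N(e),\ 0.2N(e)\bigr)
 +|\lambda-\bar\lambda|\,(0.5,0.06).
\end{equation}
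The last two terms add up to at most $(0.00302,0.00052)$.
Lemma~\ref{lem:zone} applies to $y-q$ with the size \eqref{eq:tansize}.

\begin{proposition}[The load graph]\label{prop:graph}
For each $t\in I$ the tube contains exactly one equilibrium
$(w(t),\lambda(t))$. It depends smoothly on $t$ and satisfies
$\Phi_\lambda[y]<0$, together with
\[
\begin{array}{c|ccc}
 &I&W&I_0\\\hline
 10^4|\lambda-\bar\lambda|\le&5.7&2.15&3.91\\
 10^4N(e)\le&24.1&22.8&18.5\\
 10^4|e|_c\le&15.9&13.6&11.0
\end{array}
\]
\end{proposition}
\begin{proof}
Differentiating the constrained equation gives
\[
 R_\lambda=\Phi_\lambda[y]=\ip g{\dot a}+\ip g{D(y-q)}.
\]
By \eqref{eq:tansize}, the pair $(|y-q|_c,N(y-q))$ is at most
$(0.012,0.0124)$ on $I$ and at most $(0.0054,0.0058)$ on $W$. Parts (c) and
(d) then give $R_\lambda\le-0.063$ on $I$ and $R_\lambda\le-0.072$ on $W$.

At $\lambda=\bar\lambda$, Taylor's formula gives
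\[
 |R-\bar R|\le|\ip{\rho^1}{De}|
 +\tfrac12\bigl(1.65|e|_c^2+0.04|e|_cN(e)+0.2N(e)^2\bigr).
\]
Both terms are quadratic in the residuals. Part (a) and Lemma~\ref{lem:zone}
yield the following upper bounds.
\[
\begin{array}{c|cc|ccc}
 &10^4N(e)&10^4|e|_c&10^6|\ip{\rho^1}{De}|&10^6\times\text{last term}&10^6|R|\\\hline
 I&22.37&13.19&19.8&2.0&35.8\\
 W&22.21&12.61&6.61&1.87&15.48\\
 I_0&17.53&9.27&14.55&1.05&24.6
\end{array}
\]
Dividing the last column by the bound for $|R_\lambda|$ gives a number below
$0.0006$. So $R(t,\cdot)$ has exactly one zero, and this zero is simple. The
quotient is the first row of the statement. The other two rows follow by
inserting it in \eqref{eq:rhosize}.
\end{proof}

\begin{proposition}[Exactly two folds]\label{prop:folds}
The functions $S$ and $\dot\lambda$ have the same sign on $I$. They vanish at
exactly two points $t_\pm\in W_\pm$, are negative between these points, and
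are positive elsewhere. Moreover $\pm\Gamma(t_\pm)<0$ and
$\pm\ddot\lambda(t_\pm)<0$. The loads and openings at $t_\pm$ satisfy the
bounds of Theorem~\ref{thm:main}.
\end{proposition}
\begin{proof}
Along the branch $A\dot w+\dot\lambda\Phi_\lambda=0$ and $\dot w-y\in\XX$.
Pairing with $y$ gives $S=-\dot\lambda\Phi_\lambda[y]$, which proves the first
claim. At a zero of $S$ we have $\dot w=y$ and $Ay=0$. A second
differentiation then gives
\begin{equation}\label{eq:second}
 \Gamma=-\ddot\lambda\,\Phi_\lambda[y].
\end{equation}

Next, $S=A[q,q]-A[y-q,y-q]$. By \eqref{eq:tansize} the subtracted term lies
between $0$ and $(\eta+0.0031)^2$. By (c),
\[
 |A[q,q]-\ip{\rho^1}{\dot a}|
 \le0.105\cdot0.00159+0.008\cdot0.00241+0.03\cdot0.0006<0.00021.
\]
Part (b) now shows that $S<0$ on $U$ and $S>0$ on $V$.

On $W$, Proposition~\ref{prop:graph} reduces \eqref{eq:tansize} to
$(0.00445,0.00267)$. Thus $|y-q|_c\le0.00482$ and $N(y-q)\le0.0052$. Expanding
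the cube and using (c),
\[
 |\Gamma-\ip{\tau_\lambda''(Dw)}{\dot a^3}|\le0.00165+0.00014+0.00003<0.002.
\]
By (d), $\pm\Gamma<0$ throughout $W_\pm$. By \eqref{eq:second}, every critical
point of $\lambda$ in $W_+$ is a nondegenerate maximum. There is one because
$\dot\lambda$ changes sign. There cannot be two, since a minimum would
separate them. The same argument gives a single minimum in $W_-$.

Thus $K_+=K_*\max_{W_+}\lambda$ and $K_-=K_*\min_{W_-}\lambda$. The quintic in
\eqref{eq:trial} satisfies
\[
 0.46231<K_*\max_{W_+}\bar\lambda<0.46232,\qquad
 0.45907<K_*\min_{W_-}\bar\lambda<0.45908.
\]
Since $K_*|\lambda-\bar\lambda|<0.000099$ on $W$, the load bounds follow.
Finally, $\bar\lambda\bar w_0$ lies in $[0.2914,0.3180]$ on $W_+$ and in
$[0.4020,0.4389]$ on $W_-$. By \eqref{eq:trace} the true opening differs from
it by less than $0.001$.
\end{proof}

\section{Closure under translation}\label{sec:closure}

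\begin{proposition}\label{prop:close}
There are $t_0\in I_0$ and $t_1\in[0.98,1.02]$ such that the opening at $t_0$
is $1/4$ and
\[
 w(t_1)=\TT w(t_0),\qquad\lambda(t_1)=\lambda(t_0).
\]
The opening at $t_1$ differs from $0.47436$ by less than $0.0022$.
\end{proposition}
\begin{proof}
On $I_0$ the opening differs from $\bar\lambda\bar w_0$ by less than
$0.000695$. The latter equals $1/4$ at $t=-1$ and has slope above $0.083$.
This gives $t_0$, with $|t_0+1|\le0.0084$. Let $e$ and $\lambda$ refer to
$t_0$.

On $I_0$ we have $\bar w_{-1}-0.47436=\gamma(\bar w_0-\frac14)$ with
$1.36\le\gamma\le1.40$. Hence the opening of the translated state is
\[
 \lambda w_{-1}=0.47436+(\lambda-1)(0.47436-\gamma/4)+\lambda(e_{-1}-\gamma e_0).
\]
Here $|\lambda-1|<0.0005$, and $|e_{-1}-\gamma e_0|\le1.86|e|_c$ by
\eqref{eq:core}. The last two terms therefore total less than $0.0022$.

It remains to place $\TT w(t_0)$ in a tube. The field
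$\TT\bar w(t_0)-\bar w(t_0+2)$ vanishes when $t_0=-1$. For our $t_0$ its
bottom-row values and its differences off the seam are below $0.00005$. By
\eqref{eq:core},
\[
 |\ell(\TT e)|=|d_0+2d_1+d_2|\le3.81|e|_c\le0.0042.
\]
Since $\ell(q)>0.39$ on $[0.98,1.02]$, there is $t_1$ with
$|t_1-t_0-2|\le0.0113$ such that $e'=\TT w(t_0)-\bar w(t_1)$ lies in $\XX$.
On this interval $|q_i|\le0.12$, and $|Dq|\le0.07$ off the seam. Thus
\eqref{eq:trace} gives $|De'|\le0.0031$ off the seam, $|e_i'|\le0.004$ for
$i\ge-1$, and
\[
 |e'_{-n}|\le0.00185\sqrt{3.5+1.4n}+0.0015\le0.005\sqrt n\qquad(n\ge2).
\]
Also $|\lambda-\bar\lambda(t_1)|\le0.00052$. The equilibrium
$(\TT w(t_0),\lambda)$ therefore lies in the tube at $t_1$, where
Proposition~\ref{prop:graph} allows only one.
\end{proof}

\section{The infinite tails}\label{sec:tails}

Let $Q$ be the set of bonds whose midpoints satisfy $|x_1|\le16$ and
$0\le x_2\le12$. In this section $r=|z|$ and $\nabla=\TT-1$. Put $a_*=Dw_*$
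and $\rho_*=\tau(a_*)-D^*\psi_*$. Slit bonds outside $Q$ have strain above
$0.9\sqrt r$ throughout the ball. Their total contribution to any quantity in
Proposition~\ref{prop:est} is below $10^{-9}$, and we omit them from now on.

\begin{lemma}[Far field]\label{lem:far}
For $r\ge12.5$, with each difference located at the center of its stencil,
\[
 |\rho_*|\le0.0046r^{-2},\quad |a_*|\le0.235r^{-1/2},\quad
 |\nabla a_*|\le0.125r^{-3/2},\quad|\nabla^2a_*|\le0.2r^{-5/2}.
\]
\end{lemma}
\begin{proof}
Let $\sigma=D^*\psi_*$. Up to fifth derivatives of $f$, Taylor's formula gives
\begin{align*}
 a_*-\sigma&=\Im\bar\nu\bigl(2\bar\partial+\tfrac1{12}\partial^3
   +\tfrac14\partial\bar\partial^2\bigr)f,\\
 \tfrac12(a_*+\sigma)&=\Im\nu\bigl(\partial+\tfrac18\partial^2\bar\partial
   +\tfrac1{24}\bar\partial^3\bigr)f.
\end{align*}
Put $\mu=\log r^2-2-0.08/(3k^3)$. This equals $\log r^2-4.186\ldots$ and is
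positive. From \eqref{eq:far},
\begin{align*}
 2\bar\partial f&=-k^3\bigl(\tfrac94z^{-1/2}\bar z^{-1}+\tfrac34z^{-3/2}\bigr)
   -\tfrac k{16}z^{-5/2},\\
 \partial f&=kz^{-1/2}+\tfrac9{16}k^3(\mu z^{-3/2}+\bar zz^{-5/2})
   +0.042z^{-5/2}+\tfrac{5k}{64}\bar zz^{-7/2}.
\end{align*}
Let $\varepsilon=\Im(\nu kz^{-1/2})$. By the triple-angle formula, the $k^3$
term of $2\bar\partial f$ contributes $3\varepsilon^3$. Its last term cancels
$\frac1{12}\partial^3(2kz^{1/2})$. Bounding the other monomials by their
moduli, we obtain $a_*-\sigma=3\varepsilon^3+E_1$ and
$\frac12(a_*+\sigma)=\varepsilon+E_2$, with
\begin{align*}
 |E_1|&\le(0.007+0.0022\mu)r^{-7/2}+0.06r^{-9/2},\\
 |E_2|&\le\tfrac9{16}k^3(1+\mu)r^{-3/2}+0.062r^{-5/2}.
\end{align*}
Thus $a_*=\varepsilon+\frac32\varepsilon^3+E_2+E_1/2$. Since
$|\tau(a)-a+3a^3-\frac92a^5|\le\frac92|a|^7$,
\begin{equation}\label{eq:lead}
 |\rho_*+9\varepsilon^2(\varepsilon^3+E_2)|\le0.0005r^{-2}.
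\end{equation}
Now $1+\frac9{16}(1+\mu)\le0.585\sqrt r$, so
$9\varepsilon^2|\varepsilon^3+E_2|\le0.0041r^{-2}$. This proves the first
bound.

The other three follow from zero, one and two horizontal derivatives of the
same monomials. The leading term gives the constants $k$, $k/2$ and $3k/4$. The
remaining terms add less than $0.004$, $0.009$ and $0.027$.
\end{proof}

\begin{lemma}[Tails along the curve]\label{lem:tail}
For $t\in I$, with norms taken over the complement of $Q$,
\[
 \norm\rho\le0.0008+0.07|\bar\lambda-1|\le0.0011,\qquad
 \norm{\rho^1}\le0.001,\qquad \norm{\dot a}\le0.05.
\]
Throughout the ball, $\norm g\le0.07$, $\norm{g'\dot a}\le0.004$ and
$\norm{\tau_\lambda''\dot a^2}\le0.0002$, and $|\tau_\lambda''\dot a|\le0.004$
pointwise. These bonds contribute at most $3\cdot10^{-6}$ to \eqref{eq:J}.
\end{lemma}
\begin{proof}
Only translates of these bonds by at most three cells occur. The unit squares
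around their midpoints lie outside $\{|\Re z|,|\Im z|<12\}$, and on each
square $|z|\le1.057r$. Integration bounds the sums of
$r^{-3},r^{-4},r^{-5},r^{-7}$ by
\[
 0.56,\qquad0.0225,\qquad0.0012,\qquad5\cdot10^{-6}.
\]
Hence $\norm{\rho_*}\le0.00069$, $\norm{\nabla a_*}\le0.094$ and
$\norm{\nabla^2a_*}\le0.00693$ on this set.

Up to a phase, the symbol of $L$ at frequency $2\xi$ is
\[
 \cos\xi\Bigl(1+\frac{(1-t^2)(6-t+t^2)}{14}\sin^2\xi\Bigr)
 +\mathrm it\sin\xi\Bigl(1+\frac{1-t^2}6\sin^2\xi\Bigr).
\]
It gives $\norm L\le1.02$ and $\norm{\dot L}\le1.17$. It also shows that
$\dot L-\frac12\nabla$ and $\dot L-\frac14(\TT-\TT^{-1})L$ are divisible by
$\nabla^2$, with quotients of norm at most $0.38$ and $0.3$. So
$\norm{\dot a}\le0.05$ and $\norm{D\zeta}\le0.0021$.

Write $L=\sum L_m\TT^m$ and
$B_m=\tau(\TT^ma_*)-\tau(a)-\tau'(a)(\TT^ma_*-a)$. Since $\sum L_m=1$,
\begin{align*}
 \rho&=L\rho_*-\sum L_mB_m+(\tau_{\bar\lambda}-\tau)(a),\\
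 \rho^1&=\dot L\rho_*-\sum\dot L_mB_m+(\tau'_{\bar\lambda}-\tau')(a)\dot a.
\end{align*}
By Lemma~\ref{lem:far} and $|\tau''(a)|\le18|a|$, the two sums are at most
$0.035r^{-7/2}$ and $0.065r^{-7/2}$. Also $|a|\le0.245r^{-1/2}$ and
$|\nabla a|\le0.138r^{-3/2}$. The norm bounds now follow from
$|g(a)|\le6\lambda|a|^3$ and $|g'(a)|\le18\lambda a^2$. Finally
$\norm\rho\norm{D\zeta}\le2.31\cdot10^{-6}$, and \eqref{eq:traperr} bounds the
tail of $\frac12\ip\EE1$ by $0.65\cdot10^{-6}$.
\end{proof}

\section{The finite inequalities}\label{sec:finite}

The size of a bond field is computed as follows. Express each $e_i$ with
$i\le-2$ as $e_{-1}$ plus bottom-row differences, and use \eqref{eq:ed}. The
first component of the size, the \emph{core size}, comes from the dual of the
form \eqref{eq:core}, with the ladder bonds handled by Cauchy--Schwarz. The
second component is the $\ell^2$ norm on outer bonds divided by $\sqrt{0.72}$.

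Let $R_Q$ be the right side of \eqref{eq:J} with both sums restricted to $Q$.

\begin{lemma}[Sums over $Q$]\label{lem:finite}
Restrict all bond fields to $Q$. Then the following are upper bounds:
\[
\begin{array}{c|ccc}
 &I&W&I_0\\\hline
 10^4\times(\text{core size},\text{outer norm})\text{ of }\rho&(4,15)&(3,15)&(1,12)\\
 10^4\times(\text{core size},\text{outer norm})\text{ of }\rho^1&(85,30)&(20,15)&(85,30)\\
 10^6|R_Q|&11&4&6
\end{array}
\]
Part (b) of Proposition~\ref{prop:est} holds with $0.00027$ in place of
$0.00022$, and with $\eta$ unchanged. Part (c) holds with $0.025$ in place of
$0.03$, and the outer norms of $g$, $g'\dot a$, $\tau_\lambda''\dot a^2$ are at
most $0.085$, $0.045$, $0.006$. Part (d) holds with the constants $0.0755$,
$0.0795$ and $0.00205$.
\end{lemma}
\begin{proof}
These are evaluations of finite sums. We describe the calculation and record
its results. The recorded values are rounded, and the bounds of the lemma lie
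outside them.

\emph{The base field.} On a bond that meets a tabulated primal or dual vertex,
$\rho_*$ requires one evaluation of $\tau$. The values are below
$1.5\cdot10^{-4}$, and their $\ell^2$ norm is $6.7\cdot10^{-4}$. On bonds that
are not outer they are below $1.5\cdot10^{-5}$. On the rest of $Q$ we use the
expansion leading to \eqref{eq:lead}, keeping its angular factors. This gives
a norm below $7\cdot10^{-4}$.

\emph{Dependence on $t$.} On the seam and bottom-row bonds nearest the tip we
interpolate at the eleven points $\cos(j\pi/10)$. If a function is analytic
and bounded by $M$ on the Bernstein ellipse of parameter $4$, its $n$th
Chebyshev coefficient is at most $2M4^{-n}$, and this interpolant has error at
most $4^{-9}M/3$ \cite[Theorems 8.1 and 8.2]{trefethen}. For these tractions
one may take $M=2$. On the other bonds the strain varies little, and we expand
$\tau_\lambda$ about its mean value.

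The result has the form
\[
 10^5(\rho-L\rho_*)\approx(1-t^2)(r_0+r_1t+r_2t^2+r_3t^3)+r_6(\mathrm T_6-\mathrm T_4),
\]
where $\mathrm T_n$ is the Chebyshev polynomial. With horizontal bonds oriented
to the left, the coefficients near the tip are as follows.
\[
\begin{array}{l|rrrrr||l|rrrrr}
 &r_0&r_1&r_2&r_3&r_6&&r_0&r_1&r_2&r_3&r_6\\\hline
 \text{seam }{-2}&1&-1&6&-10&0&d_1&6&8&-12&-7&-1.1\\
 \text{seam }{-1}&-2&1&-8&4&-1.7&d_2&4&0&-4&-2&0\\
 \text{seam }0&-1&1&-1&4&3.6&\text{above }{-1}&-4&-7&13&1&0\\
 \text{seam }1&-1&1&-1&8&0.5&\text{above }0&-2&0&5&2&0\\
 \text{seam }2&-2&1&-2&4&0&\text{above }1&0&2&0&2&0\\
 \text{seam }3&-2&-3&-5&14&0&\text{top left}&-2&13&4&-18&0\\
 d_0&2&8&6&-14&0&\text{top right}&0&2&-6&-2&0
\end{array}
\]
The core size of $\rho$ is then at most $3.5\cdot10^{-4}$ on $I$,
$2.5\cdot10^{-4}$ on $W$ and $0.7\cdot10^{-4}$ on $I_0$. On outer bonds
$\rho-L\rho_*$ has norm at most $6.5\cdot10^{-4}$. Adding $L\rho_*$ bond by
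bond gives at most $13.5\cdot10^{-4}$ on $I$ and $10.5\cdot10^{-4}$ on $I_0$.

We obtain $\rho^1=\dot\rho-\dot{\bar\lambda}g$ by differentiation. Its core
size and outer norm are at most $0.0075$ and $0.0026$ on $I$. They are at most
$0.0019$ and $0.0014$ on $W$.

\emph{The reduced force.} The first three terms of $R_Q$ add up to $10^{-7}$
times
\[
 -37-2.6\mathrm T_1-1.9\mathrm T_2-7.2\mathrm T_3-8.6\mathrm T_4-2.8\mathrm T_5
 +14.8\mathrm T_6+12.5\mathrm T_7-3.8\mathrm T_8.
\]
The next two coefficients are at rounding level. This polynomial lies in
$[-67,0]$ on $I$, in $[-35,0]$ on $W$ and in $[-42,-30]$ on $I_0$. In the same
units $\ip\rho{D\zeta}$ lies in $[-26,16]$ on $I$, in $[-5,16]$ on $W$ and in
$[-10,10]$ on $I_0$.

\emph{The coefficients.} At the interpolation points the trial curve has the
following values. The last three rows are core sizes, the last of them per
unit of $|e|_c$.
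{\small
\[
\setlength{\arraycolsep}{3pt}
\begin{array}{c|rrrrrrrrrrr}
 t&-1&-.951&-.809&-.588&-.309&0&.309&.588&.809&.951&1\\\hline
 10^4\bar w_{-2}&6687&6728&6847&7026&7243&7475&7702&7902&8058&8156&8190\\
 10^4\bar w_{-1}&4744&4798&4954&5190&5475&5778&6070&6325&6522&6645&6687\\
 10^4\bar w_0&2500&2541&2667&2885&3191&3556&3931&4267&4526&4688&4744\\
 10^4\bar w_1&1385&1402&1454&1546&1676&1838&2017&2195&2351&2460&2500\\
 10^4q_{-1}&1122&1112&1086&1046&1001&961&928&901&877&857&850\\
 10^4q_0&814&844&928&1041&1146&1208&1215&1187&1154&1134&1127\\
 10^4q_1&336&349&385&438&496&552&608&672&742&802&826\\\hline
 -10^3\ip g{\dot a}&79&79&79&81&85&87&86&83&80&79&79\\
 10^4\ip{\tau_\lambda''}{\dot a^3}&7&1&-14&-29&-26&-1&21&26&19&9&6\\
 g&.53&.50&.44&.35&.25&.17&.14&.17&.22&.25&.26\\
 \tau_\lambda''\dot a^2&.097&.098&.097&.090&.075&.057&.062&.072&.081&.087&.090\\
 \tau_\lambda''\dot a\,De&1.5&1.5&1.3&1.1&1.1&1.6&1.6&1.6&1.5&1.4&1.4
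\end{array}
\]}%
The core size of $g'\dot a$ is largest near $t=-1$, where it is $0.45$. The
outer norms of $g$, $g'\dot a$ and $\tau_\lambda''\dot a^2$ are at most
$0.08$, $0.035$ and $0.0055$, and $|\ip{g'}{\dot a^2}|\le0.02$. On outer bonds
$|\tau_\lambda''\dot a|\le0.1$. The term $0.04N(e)$ in (c) covers the seam
bonds with $i\le-3$. The bound $200N(e)^3$ follows from \eqref{eq:trace},
$|\tau''|\le3.4$ and the decay along the slit.

The sign conditions are tightest at the endpoints of the windows:
\[
\begin{array}{c|rrrr}
 t&-0.57&-0.33&0.39&0.70\\\hline
 10^4\ip{\rho^1}{\dot a}&3.5&-3.6&-4.5&3.5\\
 -\ip g{\dot a}&.0814&.0844&.0854&.0814\\
 10^3\ip{\tau_\lambda''}{\dot a^3}&-3.0&-2.7&2.4&2.3
\end{array}
\]
At these points $\eta\le0.003$, so $(\eta+0.0031)^2<0.4\cdot10^{-4}$. Towards
the ends of $I$, $\ip{\rho^1}{\dot a}$ rises to about $8\cdot10^{-4}$, while
$(\eta+0.0031)^2$ stays below $1.6\cdot10^{-4}$.

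Finally, use \eqref{eq:trace} to pass from the trial state to the ball. This
raises the maximal core sizes by less than three percent. It changes
$\ip g{\dot a}$ by less than $0.0017$ on $I$ and $0.0015$ on $W$. It changes
the cubic by less than $0.00025$ on $W_+$ and $0.0002$ on $W_-$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:est}]
Combine Lemmas~\ref{lem:tail} and~\ref{lem:finite}. Outer norms add in
squares; for example, $\sqrt{(15^2+11^2)/0.72}<22$. The tails of
$\ip{\rho^1}{\dot a}$, $\ip g{\dot a}$, $\ip{g'}{\dot a^2}$ and
$\ip{\tau_\lambda''}{\dot a^3}$ are at most $0.00005$, $0.0035$, $0.0002$ and
$0.00001$, by Cauchy--Schwarz.
\end{proof}

\section{Completion of the proof}\label{sec:completion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the arc $u=\lambda(t)w(t)$, $K=K_*\lambda(t)$, for $t_0\le t\le t_1$. It
is regular because $\ell(\dot w)=\ell(q)>0$. Propositions~\ref{prop:folds}
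and~\ref{prop:close} give its two turning points and all the numerical
enclosures.

We now pass to the full space. An even function has no seam differences, so
Lemma~\ref{lem:coer} makes $A$ coercive on even functions. Hence $A$ is
coercive on the sum $\XX'$ of $\XX$ and the even subspace, and $\XX'$ has
codimension one in $\HH$. For $e\in\XX'$ and $c\in\mathbb R$,
\[
 A[e+cy,e+cy]=A[e,e]+c^2S.
\]
Thus the symmetric operator $F_v=2A$ is Fredholm of index zero. It is coercive
if $S>0$ and has exactly one negative direction if $S<0$. If $S=0$, its kernel
is spanned by $y$. It is then coercive on $y^\perp$, because $e+cy\perp y$
implies $\norm{e+cy}\le\norm e$. At a fold, $\Phi=0$ and $Ay=0$ give
\[
 F_K[y]=\frac{2\lambda}{K_*}\Phi_\lambda[y]\ne0,\qquad
 F_{vv}[y,y][y]=\frac{2\Gamma}\lambda\ne0.
\]
In particular $(F_v,F_K)$ is onto, with one-dimensional kernel, at every point
of the arc. The implicit function theorem gives local uniqueness in the full
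space.

Both endpoints lie in $V$, where $\dot\lambda>0$. Choose a smooth parameter
$s(t)$ with $s(t_0)=0$ and $\dot s>0$, such that $\dot s=\dot\lambda$ near
$t_0$ and $t_1$. Put $T=s(t_1)$, and extend the arc by $u(s+T)=\TT u(s)$ and
$K(s+T)=K(s)$. Near a join, both pieces lie on the unique local branch, and on
both the load is the same affine function of $s$. The extension is therefore
smooth and regular. By Lemma~\ref{lem:smooth}, every period has the same folds
and the same stability sequence.
\end{proof}

\appendix
\section{The data}\label{app:data}

All entries are exact and are to be multiplied by $10^{-5}$. The proof does
not depend on how they were found.

\begin{table}[h]
\centering\footnotesize\setlength{\tabcolsep}{4pt}
\begin{tabular}{c|rrrrrrrrrrr}
$x_2\backslash x_1$&$-4.5$&$-3.5$&$-2.5$&$-1.5$&$-0.5$&0.5&1.5&2.5&3.5&4.5&5.5\\\hline
5.5&116824&108963&100986&93025&85276&77969&71307&65397&60251&55817&52010\\
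4.5&113582&105091&96347&87499&78818&70679&63423&57191&51953&47592&43961\\
3.5&110641&101459&91806&81813&71832&62506&54490&47949&42735&38596&35287\\
2.5&108157&98266&87583&76115&64215&53021&44024&37299&32365&28711&25941\\
1.5&106322&95798&84072&70809&55936&41317&31123&24679&20585&17858&15933\\
0.5&105333&94405&81900&66865&47436&25000&13854&9306&7237&6108&5387
\end{tabular}
\caption{The displacement $w_*$.}\label{tab:w}
\end{table}

\begin{table}[h]
\centering\footnotesize\setlength{\tabcolsep}{4pt}
\begin{tabular}{c|rrrrrrrrrrrr}
$x_2\backslash x_1$&$-5$&$-4$&$-3$&$-2$&$-1$&0&1&2&3&4&5&6\\\hline
5&44404&47631&51481&56081&61548&67915&75082&82813&90853&98979&107037&114928\\
4&36387&39314&42926&47430&53054&59932&67939&76655&85660&94645&103421&111898\\
3&27881&30353&33530&37724&43361&50843&60075&70200&80491&90530&100126&109225\\
2&18911&20739&23199&26691&31950&40060&51294&63567&75596&86896&97368&107077\\
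1&9565&10551&11941&14107&18031&26348&41413&57203&71524&84178&95451&105650\\
0&0&0&5&57&682&7057&30675&52683&69458&83050&94733&105142
\end{tabular}
\caption{The stream function $\psi_*$.}\label{tab:psi}
\end{table}

\begin{table}[h]
\centering\footnotesize
$\begin{array}[t]{c|rrrr}
 \omega\text{ at}&1&t&t^2&t^3\\\hline
 (-0.5,0.5)&234&-72&-17&38\\
 (0.5,0.5)&-216&486&-50&-102\\
 (1.5,0.5)&-90&-120&-17&-58\\
 (2.5,0.5)&67&-43&8&-22\\
 (3.5,0.5)&29&-18&0&0\\
 (4.5,0.5)&8&-4&0&0\\
 (-1.5,1.5)&14&7&0&0\\
 (-0.5,1.5)&54&11&0&0\\
 (0.5,1.5)&-103&130&0&-28\\
 (1.5,1.5)&-24&-1&0&-18\\
 (2.5,1.5)&12&-20&0&0\\
 (3.5,1.5)&9&-14&0&0\\
 (-0.5,2.5)&8&8&0&0\\
 (0.5,2.5)&-32&35&0&0\\
 (1.5,2.5)&-12&3&0&0
\end{array}$\qquad
$\begin{array}[t]{c|rrrr}
 \omega^*\text{ at}&1&t&t^2&t^3\\\hline
 (-2,0)&16&-7&0&0\\
 (-1,0)&161&-63&6&10\\
 (0,0)&-366&277&11&-86\\
 (1,0)&-214&-680&138&58\\
 (2,0)&253&-14&35&47\\
 (3,0)&-6&10&0&20\\
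 (4,0)&-12&11&0&0\\
 (-2,1)&6&3&0&0\\
 (-1,1)&14&3&5&-18\\
 (0,1)&-174&100&7&-58\\
 (1,1)&50&-184&-11&6\\
 (2,1)&52&-67&3&19\\
 (3,1)&14&-17&0&10\\
 (-1,2)&-14&8&0&-16\\
 (0,2)&-61&17&3&-28\\
 (1,2)&16&-56&-7&-6\\
 (2,2)&19&-38&0&0\\
 (3,2)&8&-16&0&0\\
 (0,3)&-17&4&0&0\\
 (1,3)&6&-12&0&0
\end{array}$
\caption{Coefficients of $\omega(t)$ and $\omega^*(t)$. Both vanish at all
other vertices of the upper half-plane; $\omega$ is odd and $\omega^*$ is
even.}\label{tab:corr}
\end{table}

\clearpage
\end{document}
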